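\documentclass[a4paper,10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\def \C{{\mathbb C}}
\def \Z{{\mathbb Z}}
\def \Q{{\mathbb Q}}
\def \F{{\mathbb F}}
\def \A{{\mathbb A}}
\def \PP{{\mathbb P}}
\def \OO{{\cal O}}
\def \EE{{\cal E}}
\def \HH{{\cal H}}
\def \UU{{\cal U}}
\def \Kb{\overline{K}}
\def \Ob{\overline{\cal O}}
\def \WF{\mathop{\rm WF}\nolimits}
\def \ord{\mathop{\rm ord}\nolimits}
\def \vol{\mathop{\rm vol}\nolimits}
\def \rad{\mathop{\rm rad}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newenvironment{proof}
 {\begin{trivlist} \item[\hskip \labelsep {\bf Proof.}]}
 {\hfill$\Box$\end{trivlist}}
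\newenvironment{lproof}[1]
 {\begin{trivlist} \item[\hskip \labelsep {\bf Proof (#1).}]}
 {\hfill$\Box$\end{trivlist}}

\begin{document}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Wave Front Sets of Powers of Polynomials\\ over Non-Archimedean Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over the real numbers, Kashiwara and Kawai bounded the singularities of a product of complex powers of polynomials by a canonical variety, made of limits of differentials. Their proof uses differential equations. Over a $p$-adic field these are not available, and the known explicit bounds depend on a resolution of singularities. Here the bound of Kashiwara and Kawai is proved over every non-archimedean local field whose residue characteristic is large in terms of the number of variables and the number and degrees of the polynomials. No good reduction is assumed. The bound is deduced from a form of Hensel's lemma which preserves the number of solutions and has no condition on second derivatives. It also follows that the Fourier transform of $\psi (P)$ is locally constant wherever the gradient of the polynomial $P$ is a finite map, and that Igusa's zeta function is locally constant in a $\mu $-constant family.
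\end{abstract}

\section{Introduction}

The {\em wave front set} of a distribution records the points and directions in which it is singular. It was carried over to $p$-adic fields by Heifetz in \cite{heifetz}, (see Definition~\ref{wf_def}). Among the basic distributions over any local field are the products $|f_1|^{s_1}\cdots |f_r|^{s_r}$ of complex powers of polynomials. In the real case Kashiwara and Kawai showed in \cite{kk} that such products satisfy holonomic systems with characteristic variety inside
\[
W_0=\Big\{ \lim \Big( x,\sum _l \alpha _l\, df_l(x)\Big) \ \Big| \ \alpha _lf_l(x)\to 0 \text{ for all } l\Big\} ,
\]
where $x$ and the $\alpha _l$ run through complex sequences. Hence their wave front sets lie in $W_0$.

The problem treated here is whether the same variety bounds the wave front set over a non-archimedean field. In that setting there is no integration by parts and, as is stressed in \cite{ac}, the theory of $D$-modules has given almost no information. We show that the answer is yes, provided that the residue characteristic $p$ exceeds a bound depending only on $r$, the number of variables and the degrees. The coefficients are arbitrary elements of the field. In positive characteristic a restriction on $p$ is necessary. In characteristic zero the finitely many remaining $p$ are not covered by our proof.

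What was known is that {\em some} variety of the right dimension serves as a bound. Hrushovski and Kazhdan \cite{hk} proved local constancy of Fourier transforms on a dense Zariski open set. Aizenbud and Drinfeld \cite{ad} bounded the wave front sets of algebraic measures and of their Fourier transforms, for all local fields of characteristic zero, by isotropic varieties constructed from a resolution of singularities. The theory was extended to large classes of definable distributions in \cite{chlr, ac}, and to the motivic setting in \cite{raibaut}. As far as we know, none of this work compares the wave front set with the characteristic variety.

The difficulty is the following. If a covector $\xi $ is not a limit of differentials of a map, then $\xi \cdot x$ can be changed by moving at bounded speed along the fibres of the map. However, the vector field that does this need not be Lipschitz, and over a $p$-adic field it cannot be integrated.

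In Section~\ref{jets} we show that over $\C $ such a vector field can still be used to move homology classes in spaces of jets. For this an arc is given negative powers of its variable, and is recovered at the end by a degree argument. The splitting of loops into positive and negative modes, and the linking argument, are borrowed from the work of Conley and Zehnder \cite{cz} and Hofer and Zehnder \cite{hz} on periodic orbits. That spaces of jets should behave like Floer homology is the content of a conjecture in \cite{bbln}, which builds on \cite{mclean}. Floer homology was used to study $\mu $-constant families by Fern\'andez de Bobadilla and Pe\l ka in \cite{bp}. We shall not need any Floer theory.

In Section~\ref{congruences} this is turned into a statement about numbers of solutions of congruences, Theorem~\ref{hensel}, on which everything else rests. The bound of Kashiwara and Kawai is then proved in Section~\ref{wavefront} as Theorem~\ref{main_thm}. It is a consequence of a bound for all functions pulled back by a polynomial map, and we show that the latter cannot be improved.

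Section~\ref{applications} contains the applications to Fourier transforms and to $\mu $-constant families. The last section discusses small residue characteristic and some further questions.

\section{Spaces of jets}
\label{jets}

In this section we work over $\C $ with Hermitian norms. Let $F(x,z)$ be a polynomial map $\C ^n\to \C ^r$ in the variables $x$, whose coefficients are convergent power series in one variable $z$. Its differential with respect to $x$ is written $d_xF$.

\begin{definition}
\label{lifts}
A vector $v\in \C \{ z\} ^r$ has {\em bounded lifts} if there is a constant $C$ such that, for all $(x,z)$ near $(0,0)$, the equation $d_xF(x,z)\, w=v(z)$ has a solution $w\in \C ^n$ with $|w|\leq C$.
\end{definition}
No continuity of $w$ is required. By linear algebra the condition is equivalent to having $|\alpha \cdot v(z)|\leq C\, |\alpha \cdot d_xF(x,z)|$ for all $\alpha \in \C ^r$.

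Fix $m\geq 1$ and put
\[
J=\big( z\C [z]/z^m\big) ^n, \qquad Y=\big( \C [z]/z^m\big) ^r, \qquad \Pi :J\to Y, \quad \Pi (b)=F(b(z),z) \bmod z^m .
\]
Thus $\Pi $ is a polynomial map of affine spaces. Elements of $J$ are represented by polynomials of degree less than $m$.

\begin{theorem}
\label{jet_thm}
Suppose that $v$ has bounded lifts, and let $u\in Y$ be the class of $zv(z)$. Then, for every convex open set $\Omega \subseteq Y$, the inclusion
\[
\Pi ^{-1}(\Omega )\subseteq \Pi ^{-1}(\Omega +\C u)
\]
induces an isomorphism on homology, with any coefficients.
\end{theorem}
We first record the consequence that will be used.

\begin{corollary}
\label{sheaf_cor}
The sheaves $R^i\Pi _!\F _2$ are constant on each line $y+\C u$.
\end{corollary}
\begin{proof}
We may assume that $u\neq 0$. Let $\kappa :Y\to Y/\C u$ be the projection and let $G=R\Pi _*\F _2$. The stalk at $y$ of the adjunction $\kappa ^{-1}R\kappa _*G\to G$ is the limit, over balls $\Omega $ about $y$, of the restriction maps $H^*(\Pi ^{-1}(\Omega +\C u))\to H^*(\Pi ^{-1}(\Omega ))$. By the theorem, therefore, $G$ is a pull-back by $\kappa $. As $\kappa $ is a submersion, the Verdier dual of $G$ is a pull-back too. As $J$ is smooth and $\Pi $ is algebraic, this dual is a shift of $R\Pi _!\F _2$.
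\end{proof}

We do not have a map of $J$ that adds $\sigma u$ to the value of $\Pi $. The next lemma provides a substitute with some extra variables and the same number of extra equations.

\begin{lemma}
\label{loop_lemma}
Suppose that $v$ has bounded lifts. Let $P\subseteq J$ be compact, let $\Delta \subseteq \C $ be a closed disc about $0$ and let $\epsilon >0$. Then there exist a finite dimensional complex vector space $E$ and a continuous map
\[
h=(h^+,h^-):P\times \Delta \times E\to J\times E
\]
with the following properties.
\begin{enumerate}
\item $h(b,0,\eta )=(b,\eta )$.
\item $h^-(b,\sigma ,\eta )-\eta $ is bounded.
\item If $h^-(b,\sigma ,\eta )=0$, then $|\Pi (h^+(b,\sigma ,\eta ))-\Pi (b)-\sigma u|<\epsilon $.
\end{enumerate}
\end{lemma}
\begin{proof}
After rescaling $z$ we may assume that $F$ and $v$ are holomorphic near $|z|\leq 1$, and that Definition~\ref{lifts} holds for $|x|\leq c$ and $|z|\leq 1$. The construction depends on small numbers $\rho ,\delta >0$ and a large integer $N$, which will be chosen in that order.

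A solution of $d_xF\, w=v$ at one point is an approximate solution nearby. So a partition of unity gives a smooth compactly supported map $w:\C ^n\times \C \to \C ^n$, with $|w|\leq C$ everywhere, such that
\begin{equation}
\label{approx}
|d_xF(x,z)\, w(x,z)-v(z)|\leq \delta \quad \text{for } |x|\leq c,\ |z|\leq 1 .
\end{equation}
For $0\leq s\leq 1$ put $r_s=\rho e^{-s}$. We consider Laurent polynomials
\[
\gamma _s(z)=b(z)+z\sum _{|j|\leq N}c_j(s)z^j, \qquad c_j(s)\in \C ^n .
\]
Let $g_s(\theta )=w(\gamma _s(z),z)$, where $z=r_se^{i\theta }$, and let $\widehat{g}_s(j)$ be its Fourier coefficients. We let the $c_j$ evolve by
\[
\dot{c}_j(s)=\sigma \, r_s^{-j}\, \widehat{g}_s(j), \qquad |j|\leq N .
\]
In other words, on the circle $|z|=r_s$ we have $\partial _s\gamma _s=\sigma z\, S_Ng_s$, where $S_N$ is the $N$th partial sum of the Fourier series. The right hand side of the system is smooth and bounded, so solutions exist on $[0,1]$ and depend continuously on the data.

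Let $E=(\C ^n)^N$. Take the solution with $c_j(0)=0$ for $j\geq 0$ and $(c_j(0))_{j<0}=\eta $, and define
\[
h^+=b+z\sum _{j\geq 0}c_j(1)z^j \bmod z^m, \qquad h^-=(c_j(1))_{j<0}.
\]
Properties (i) and (ii) are clear. For the rest of the proof suppose that $h^-=0$.

We begin with an estimate that is independent of $\rho $, $\delta $ and $N$. Integrating from $0$ when $j\geq 0$, and from $1$ when $j<0$, we find
\[
c_j(s)r_s^j=\left\{
\begin{array}{ll}
\phantom{-}\sigma \int _0^se^{-|j||s-t|}\, \widehat{g}_t(j)\, dt, & j\geq 0,\\[1ex]
-\sigma \int _s^1e^{-|j||s-t|}\, \widehat{g}_t(j)\, dt, & j<0.
\end{array}
\right.
\]
By Parseval's identity $\sum _j|\widehat{g}_t(j)|^2\leq C^2$. Hence the Cauchy--Schwarz inequality gives
\begin{equation}
\label{apriori}
\sum _j(1+|j|)^{1/4}\, |c_j(s)|\, r_s^j\leq C|\sigma |\int _0^1\Big( \sum _{j\in \Z }(1+|j|)^{1/2}e^{-2|j||s-t|}\Big) ^{1/2}dt\leq M .
\end{equation}
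Here $M$ depends only on $C$ and $\Delta $, because the integrand is $O(|s-t|^{-3/4})$.

This has two consequences. As $b(0)=0$, on the circle $|z|=r_s$ we have $|\gamma _s|=O(\rho )$. As only terms with $j<0$ occur at $s=0$, on the circle $|z|=1$ we have $|\gamma _0-b|\leq M\rho $.

The function $F(\gamma _s(z),z)$ is holomorphic for $0<|z|\leq 1$. Let $I(s)=(I_0(s),\dots ,I_{m-1}(s))\in Y$ consist of its Laurent coefficients of degrees $0,\dots ,m-1$. Since $h^-=0$ we have $I(1)=\Pi (h^+)$. Calculating on the circle $|z|=1$ we get $I(0)=\Pi (b)+O(\rho )$. The implied constants depend only on $F$, $P$ and $M$. We now fix $\rho $ so small that $|I(0)-\Pi (b)|<\epsilon /3$, and that $|\gamma _s|\leq c$ on $|z|=r_s$ for all $s$.

Next we calculate the derivative of $I$ on the circle $|z|=r_s$. For $0\leq k<m$ it is
\[
\dot{I}_k(s)=\sigma \int _0^{2\pi }A_{k,s}\cdot S_Ng_s\, \frac{d\theta }{2\pi }, \qquad \text{where } A_{k,s}(\theta )=z^{1-k}\, d_xF(\gamma _s(z),z).
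\]
If $S_Ng_s$ is replaced by $g_s$, then by (\ref{approx}) the result is the coefficient of $z^k$ in $\sigma zv(z)$, with an error of at most $|\sigma |\, r_s^{1-k}\delta $. We fix $\delta $ so that the vector of these errors has norm less than $\epsilon /3$.

The replacement changes the integral by $\int (A_{k,s}-S_NA_{k,s})\cdot g_s\, d\theta /2\pi $, which has norm at most $C\, \| A_{k,s}-S_NA_{k,s}\| _{L^2}$. By (\ref{apriori}) the loops $\theta \mapsto \gamma _s(r_se^{i\theta })$ lie in a set of continuous loops that is compact in the uniform topology and independent of $N$. The same is then true of the $A_{k,s}$. On a compact subset of $L^2$ the operators $S_N$ converge uniformly to the identity. So for large $N$ the replacement changes $\dot{I}(s)$ by less than $\epsilon /3$.

Thus $|\dot{I}(s)-\sigma u|<2\epsilon /3$ for all $s$, and (iii) follows on integrating.
\end{proof}

\begin{lproof}{of Theorem \ref{jet_thm}}
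Put $\Omega '=\Omega +\C u$, $U=\Pi ^{-1}(\Omega )$ and $U'=\Pi ^{-1}(\Omega ')$. Any class in $H_*(U',U)$ is the image of a class $a\in H_*(P,Q)$, for some compact pair $(P,Q)\subseteq (U',U)$. We have to show that this image is zero.

As $\Omega $ is open and convex, a partition of unity gives a continuous function $\sigma :P\to \C $ with $\Pi (b)+\sigma (b)u\in \Omega $ for all $b\in P$. For $0\leq t\leq 1$ the point $\Pi (b)+t\sigma (b)u$ lies in $\Omega '$, and it lies in $\Omega $ if $b\in Q$ or $t=1$. By compactness there is an $\epsilon >0$ such that the same is true of the $\epsilon $-ball about this point. Apply Lemma~\ref{loop_lemma} with this $\epsilon $ and with $\Delta \supseteq \sigma (P)$. By (ii) there is a closed ball $D\subseteq E$ about $0$ such that $h^-\neq 0$ whenever $\eta \in \partial D$.

For an open set $O\subseteq J$ write $\widehat{O}=(O\times E)\cup (J\times (E\backslash \{ 0\} ))$. Excision and the K\"unneth formula give
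\[
H_*(\widehat{U}',\widehat{U})\cong H_*\big( (U',U)\times (E,E\backslash \{ 0\} )\big) \cong H_{*-2\dim E}(U',U).
\]
By (iii), the maps $h_t(b,\eta )=h(b,t\sigma (b),\eta )$ form a homotopy of maps of pairs
\[
(P,Q)\times (D,\partial D)\to (\widehat{U}',\widehat{U}),
\]
and the whole image of $h_1$ lies in $\widehat{U}$. So $h_0$ sends $a\times [D]$ to zero. But $h_0$ is the inclusion, by (i), and hence the image of $a\times [D]$ corresponds under the above isomorphism to the image of $a$.
\end{lproof}

\section{Congruences}
\label{congruences}

From now on $K$ is a non-archimedean local field, of any characteristic. It has ring of integers $\OO $, uniformiser $\pi $ and residue field $\F _q$ of characteristic $p$. The absolute value, with $|\pi |=q^{-1}$, is extended to an algebraic closure $\Kb $, whose valuation ring is $\Ob $. Vectors have the maximum norm. We fix an additive character $\psi $ of $K$ that is trivial on $\OO $ but not on $\pi ^{-1}\OO $.

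A {\em ball} is a set $B=a+\pi ^k\OO ^n$ in $K^n$. Its radius is $\rad (B)=q^{-k}$, and we put $\overline{B}=a+\pi ^k\Ob ^n$.

\begin{theorem}
\label{hensel}
For all $n,r,d\geq 1$ there is a number $p_0(n,r,d)$ such that the following holds whenever $p>p_0(n,r,d)$. Let $F:K^n\to K^r$ be a polynomial map of degree at most $d$, let $B$ be a ball and let $v\in K^r$. Suppose that for every $x\in \overline{B}$ there exists $w\in \Kb ^n$ with
\[
dF_x(w)=v \quad \text{and} \quad |w|\leq q^{-1}\rad (B).
\]
Then the image under $F$ of the Haar measure on $B$ is invariant under translation by $v$.
\end{theorem}
That is, for all $y$ and all $m$, the solutions in $B$ of $F(x)\equiv y$ and of $F(x)\equiv y+v$ modulo $\pi ^m$ have the same measure. Newton's method would need $w$ to be small compared with the ratio of first to second derivatives of $F$. Here the second derivatives can be arbitrarily large, but the hypothesis is imposed at all points over $\Kb $.

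The case $r=1$ gives a principle of non-stationary phase.
\begin{corollary}
\label{phase}
Let $G\in K[x_1,\dots ,x_n]$ have degree at most $d$, and let $p>p_0(n,1,d)$. If $|\nabla G|\geq q^2/\rad (B)$ on $\overline{B}$, then $\int _B\psi (G(x))\, dx=0$.
\end{corollary}
\begin{proof}
The theorem applies to every $v\in \pi ^{-1}\OO $, so the integral is unchanged on multiplication by $\psi (v)$.
\end{proof}

The proof of the theorem has three steps. First the hypothesis is replaced by a polynomial identity of bounded degree. Then each modulus $\pi ^m$ is dealt with separately, over fields of Laurent series. Finally we show that finitely many $m$ are enough.

Put $D=d^{2n}$. For a polynomial $R(x,\xi )$ in $2n$ variables let $R_j$ be its part of degree $j$ in $\xi $.
\begin{definition}
Let $V$ be the affine scheme over $\Z $ of triples $(F,v,R)$, where $F:\A ^n\to \A ^r$ has degree at most $d$, $v\in \A ^r$ and $R$ has degree at most $D$, such that $R(0,0)=1$ and
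\begin{equation}
\label{identity}
\sum _{j=0}^D(\alpha \cdot v)^{D-j}\, R_j(x,\alpha \cdot dF_x)=0
\end{equation}
identically in $x\in \A ^n$ and $\alpha \in \A ^r$.
\end{definition}

\begin{lemma}
\label{equation_lemma}
Suppose that $F$, of degree at most $d$, and $v\neq 0$ have coefficients in $\OO $, and that $v\in dF_x(\Ob ^n)$ for all $x\in \Ob ^n$. Then $(F,v,R)\in V(\OO )$ for some $R$.
\end{lemma}
\begin{proof}
Let $Z\subseteq \Kb ^{2n}$ be the Zariski closure of the set of points $(x,\alpha \cdot dF_x)$ with $\alpha \cdot v=1$. It is irreducible, and it has degree at most $D$ by B\'ezout's theorem. By hypothesis, $\alpha \cdot v=1$ implies that $|\alpha \cdot dF_x|\geq 1$ for $x\in \Ob ^n$. A Zariski dense constructible subset of a variety over $\Kb $ is dense in the topology of the absolute value. Hence $Z$ contains no point of norm less than $1$.

Let $e=\dim Z<2n$ and let $Z'\subseteq \PP ^{2n}$ be the projective closure. The reduction $Z_0$ of $Z'$ is a closed set of dimension $e$ over the residue field of $\Kb $, and it does not contain the origin $o$. Choose linear forms $\ell =(\ell _0,\dots ,\ell _{e+1})$ over $\Ob $ whose reductions have no common zero on the cone joining $o$ to $Z_0$. Then $\ell (o)\notin \ell (Z_0)$. The image $\ell (Z')$ is a hypersurface of degree at most $D$ in $\PP ^{e+1}$. Let $T$ be an equation for it whose largest coefficient is a unit. Each zero of the reduction of $T$ lifts to a zero of $T$, and so lies in $\ell (Z_0)$. Therefore $T\circ \ell $ gives a polynomial over $\Ob $, of degree at most $D$, which vanishes on $Z$ and whose value at the origin is a unit.

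Vanishing on $Z$ is equivalent to (\ref{identity}), which is a system of $K$-linear conditions on $R$. Its solutions over $\OO $ form a direct summand of the module of polynomials of degree at most $D$, so they span the solutions over $\Ob $. Hence one of them takes a unit value at the origin, and we divide it by this unit.
\end{proof}

The scheme $V$ may be singular, so we replace it by smooth ones. Resolve the components of the reduced scheme of $V_\Q $, then those of the locus over which this is not an isomorphism, and so on. The disjoint union of the results is smooth and proper over $V_\Q $, and has sections over the parts of a partition into locally closed sets. All this extends over $\Z [1/N]$ for some even $N$. For $p\nmid N$ the $K$-points of $V$ lift, and so by properness do the $\OO $-points. Passing to an affine open cover, we obtain finitely many smooth irreducible affine schemes $\UU $ over $\Z [1/N]$, with maps to $V$, such that each point of $V(\OO )$ lifts to one of them.

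We fix one such $\UU $, and write $(F_c,v_c,R_c)$ for the image of a point $c$. For $c\in \UU (\OO )$ and $y\in (\OO /\pi ^m)^r$ put
\[
\nu _{c,m}(y)=\vol \{ x\in \pi \OO ^n \ | \ F_c(x)\equiv y \bmod \pi ^m\} .
\]
\begin{definition}
The integer $m\geq 1$ is {\em good for $K$} if $\nu _{c,m}(y+tv_c)=\nu _{c,m}(y)$ for all $c\in \UU (\OO )$, all $t\in \pi \OO $ and all $y$.
\end{definition}

\begin{lemma}
\label{fixed_m}
For each $m$ there is a bound such that $m$ is good for $\F _q((z))$ whenever $p$ exceeds this bound.
\end{lemma}
\begin{proof}
Regard the spaces $J$ and $Y$ of Section~\ref{jets} as affine spaces over $\Z [1/N]$. Let $S$ be the scheme of finite type whose points over a ring $A$ are the pairs $(c,t)$ with $c\in \UU (A[z]/z^m)$ and $t\in zA[z]/z^m$. The maps $F_c$ define a morphism $\Pi :S\times J\to S\times Y$. Let $\HH ^i$ be the pull-back of the \'etale sheaf $R^i\Pi _!\F _2$ by
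\[
S\times Y\times \A ^1\to S\times Y, \qquad (c,t,y,\sigma )\mapsto (c,t,y+\sigma tv_c),
\]
and let $\kappa $ be the projection that forgets $\sigma $.

Consider a complex point $(c,t)$ of $S$. As $\UU $ is smooth, $c$ is the jet of a convergent arc, and this gives a point $(F,v,R)$ of $V(\C \{ z\} )$. Since $R(0,0)=1$, the polynomial $R$ has no zeros with $x$, $\xi $ and $z$ all small. By (\ref{identity}) it follows that $|\alpha \cdot d_xF|$ is bounded below when $\alpha \cdot v(z)=1$ and $x$ and $z$ are small. So $v$ has bounded lifts, and so has $(t/z)v$. By Corollary~\ref{sheaf_cor} and proper base change, $\HH ^i$ is constant on the complex fibres of $\kappa $. Therefore the map
\[
\kappa ^*\kappa _*\HH ^i\to \HH ^i
\]
is an isomorphism over $\C $. Here we use Proposition~2.7.8 of \cite{ks}, and the comparison of \'etale and classical direct images of constructible sheaves (\cite{sga4}, Expos\'es XVI and XVII).

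By Deligne's generic base change theorem (\cite{deligne}, Th.\ finitude 1.9), after inverting finitely many primes $\kappa _*\HH ^i$ is constructible and its formation commutes with base change. The kernel and cokernel of the above map are then constructible and vanish in characteristic zero, so they vanish in all large characteristics. Only finitely many $i$ occur.

For such a characteristic, fix an $\F _q$-point $(c,t,y)$. On the corresponding line each $\HH ^i$ is geometrically constant. Since $p\neq 2$, on the affine line over $\overline{\F }_q$ the constant sheaves of finite abelian $2$-groups are closed under kernels, cokernels and extensions. So the same statement holds with coefficients $\Z /2^j$, and hence $\Q _2$. The traces of Frobenius at $\sigma =0$ and $\sigma =1$ are therefore equal. By the Grothendieck--Lefschetz trace formula, the fibres of $\Pi $ over $y$ and $y+tv_c$ have the same number of $\F _q$-points.
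\end{proof}

\begin{lemma}
\label{all_m}
There is a bound such that every $m$ is good for every $K$ whose residue characteristic exceeds this bound.
\end{lemma}
\begin{proof}
Give $\UU (\OO )$ its canonical measure, and consider the points $(c,t,x,x')$ of $\UU (\OO )\times \pi \OO ^{2n+1}$. Put
\[
\delta _K(m)=\vol \{ F_c(x)\equiv F_c(x')\} -\vol \{ F_c(x)\equiv F_c(x')+tv_c\} ,
\]
the congruences being modulo $\pi ^m$. Integrating first over $x$ and $x'$ gives
\[
\delta _K(m)=\frac{1}{2}\int \sum _y\big( \nu _{c,m}(y+tv_c)-\nu _{c,m}(y)\big) ^2\, dc\, dt .
\]
The integrand is locally constant. Hence $m$ is good for $K$ if and only if $\delta _K(m)=0$.

We calculate the two volumes by the method of Denef \cite{denef}. Both sets are defined by conditions of the form $\ord g\geq 1$ or $\ord g\geq m$, where $g$ runs through a fixed finite list of regular functions on $X=\UU \times \A ^{2n+1}$. Discard those that are identically zero and take a log resolution of the product of the others. After enlarging $N$ it is a proper birational map from a smooth scheme over $\Z [1/N]$, with a relative simple normal crossing divisor $\bigcup E_i$ outside which it is an isomorphism. The functions $g$ have divisors $\sum N_{g,i}E_i$, and the Jacobian has divisor $\sum (a_i-1)E_i$ with $a_i\geq 1$. Let $E_I^\circ $ be the set of points lying on exactly those $E_i$ with $i\in I$.

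Let $p\nmid N$. Consider the $\OO $-points of the resolution that reduce to a given point of $E_I^\circ (\F _q)$ and have orders of contact $k_i\geq 1$ with the $E_i$, $i\in I$. On them $\ord g=\sum N_{g,i}k_i$. By the change of variables formula their image in $X(\OO )$ has measure
\[
q^{-\dim X_\Q }(q-1)^{|I|}q^{-\sum a_ik_i}.
\]
These images partition $X(\OO )$ up to a null set. For a given $m$ our conditions do not depend on $k_i$ once $k_i\geq m$. So summing geometric series gives
\begin{equation}
\label{denef_formula}
\delta _K(m)=\sum _I\# E_I^\circ (\F _q)\, h_{I,m}(q),
\end{equation}
where the $h_{I,m}$ are elements, independent of $K$, of the Noetherian ring $\Lambda =\Z [Q^{\pm 1},\prod _i(Q^{a_i}-1)^{-1}]$.

The vectors $(h_{I,m})_I$, for $m\geq 1$, generate a submodule of a free $\Lambda $-module of finite rank. It is generated by those with $m\leq m_0$, say. Thus, if $1,\dots ,m_0$ are good for $K$, then so is every $m$. By (\ref{denef_formula}) we also have $\delta _K(m)=\delta _{\F _q((z))}(m)$. Now apply Lemma~\ref{fixed_m} to $1,\dots ,m_0$.
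\end{proof}

\begin{lproof}{of Theorem \ref{hensel}}
Take $p_0$ larger than $N$ and than the bounds of Lemma~\ref{all_m} for the finitely many $\UU $. It depends only on $n$, $r$ and $d$.

We may assume that $v\neq 0$. Let $\rad (B)=q^{-k}$. It is enough to prove the invariance for each of the balls $a+\pi ^{k+1}\OO ^n$ with $a\in B$. Put
\[
F'(x)=\pi ^jF(a+\pi ^kx), \qquad v'=\pi ^{j-1}v,
\]
with $j$ so large that both have coefficients in $\OO $. The hypothesis says that $v'\in dF'_x(\Ob ^n)$ for all $x\in \Ob ^n$. By Lemma~\ref{equation_lemma} we have $(F',v')=(F_c,v_c)$ for some $\UU $ and some $c\in \UU (\OO )$. By Lemma~\ref{all_m}, with $t=\pi $, the image under $F'$ of the Haar measure on $\pi \OO ^n$ is invariant under translation by $\pi v'=\pi ^jv$. This is what was required.
\end{lproof}

\section{Wave front sets}
\label{wavefront}

In this section and the next, `$p$ is large' means that $p$ exceeds a bound depending only on the number of variables and the number and degrees of the polynomials involved.

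A test function is a locally constant function with compact support, and a distribution is a linear functional on test functions. Our Fourier transform is $\widehat{\varphi }(\xi )=\int \varphi (x)\psi (-\xi \cdot x)\, dx$.

\begin{definition}[Cf.\ \cite{heifetz}]
\label{wf_def}
Let $\EE $ be a set of distributions on $K^n$. Its {\em wave front set} $\WF (\EE )$ is the complement in $K^n\times (K^n\backslash \{ 0\} )$ of the set of $(x_0,\xi _0)$ with the following property. There are open neighbourhoods $U$ of $x_0$ and $\Xi $ of $\xi _0$, and for each test function $\varphi $ supported in $U$ there is a number $L$, such that
\[
\widehat{\varphi u}(\lambda \xi )=0 \quad \text{for all } u\in \EE ,\ \xi \in \Xi \text{ and } \lambda \in K \text{ with } |\lambda |\geq L .
\]
\end{definition}
For a single distribution this is the usual wave front set. Because $L$ does not depend on $u$, we do not change $\WF (\EE )$ by adding to $\EE $ linear combinations, weak limits, or analytic continuations in a parameter.

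\begin{definition}
The {\em relative conormal variety} $C_F\subseteq \Kb ^{2n}$ of a polynomial map $F:K^n\to K^r$ is the Zariski closure of $\{ (x,\alpha \cdot dF_x) \ | \ x\in \Kb ^n,\ \alpha \in \Kb ^r\} $.
\end{definition}
Let $\EE _F$ be the set of all functions $g\circ F$, where $g:K^r\to \C $ is continuous.

\begin{theorem}
\label{pullback_thm}
If $p$ is large, then $\WF (\EE _F)\subseteq C_F$.
\end{theorem}
\begin{proof}
Let $(x_0,\xi _0)\notin C_F$. As $C_F$ is closed, there are a ball $U$ about $x_0$ and a number $c>0$ such that $|\xi _0-\alpha \cdot dF_x|\geq c$ for all $x\in \overline{U}$ and all $\alpha $. The same inequality holds for every $\xi $ in $\Xi =\{ |\xi -\xi _0|<c\} $. The distance from $\xi $ to the row space of $dF_x$ is the norm of its restriction to $\ker dF_x$. So for $x\in \overline{U}$ and $\xi \in \Xi $ there exists $w\in \Kb ^n$ with
\[
dF_x(w)=0, \qquad \xi \cdot w=1, \qquad |w|\leq c^{-1}.
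\]
Let $B\subseteq U$ be a ball. By Theorem~\ref{hensel}, the image of the Haar measure on $B$ under $x\mapsto (F(x),\xi \cdot x)$ is invariant under translation by $(0,\tau )$ whenever $|\tau |\leq cq^{-1}\rad (B)$. Hence the integral
\[
\int _Bg(F(x))\, \psi (-\lambda \xi \cdot x)\, dx
\]
is unchanged on multiplication by $\psi (-\lambda \tau )$. If $|\lambda |$ is large in terms of $c$ and $\rad (B)$, then we can choose $\tau $ with $\psi (-\lambda \tau )\neq 1$, and the integral vanishes. Every test function supported in $U$ is a finite linear combination of characteristic functions of such balls.
\end{proof}

The next result shows that no smaller variety works for $K$ and all its finite extensions. It is valid for every $p$.
\begin{proposition}
Suppose that $(x_0,\xi _0)$, with $\xi _0\neq 0$, is a limit of points $(x,\alpha \cdot dF_x)$ with $x\in K^n$ and $\alpha \in K^r$. Then $(x_0,\xi _0)\in \WF (\EE _F)$. Every point of $C_F$ is such a limit over some finite extension of $K$.
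\end{proposition}
\begin{proof}
Suppose that $U$ and $\Xi $ are as in Definition~\ref{wf_def}. Choose $x_1\in U$ and $\alpha $ with $\xi _1=\alpha \cdot dF_{x_1}\in \Xi $. Let $\varphi $ be the characteristic function of a ball in $U$ containing $x_1$, and put
\[
h_\lambda (x)=\varphi (x)\, \psi \big( \lambda (\alpha \cdot F(x)-\xi _1\cdot x)\big) .
\]
There is a power $c$ of $q$ such that, for large $\lambda $, we have $\widehat{h}_\lambda (\zeta )=0$ for all $|\zeta |\leq c|\lambda |$. Hence the integral of $h_\lambda $ over each ball of radius $(c|\lambda |)^{-1}$ is zero. But the phase has a critical point at $x_1$, so $h_\lambda $ is a non-zero constant on a ball about $x_1$ with radius of order $|\lambda |^{-1/2}$. This is a contradiction.

For the second statement, a point of $C_F$ lies in the closure of the image of some curve in the space of $(x,\alpha )$. Take a finite extension over which the curve, its smooth completion and the relevant point of the completion are defined. That point is then a limit of rational points of the curve.
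\end{proof}

We can now turn to powers. Let $f_1,\dots ,f_r\in K[x_1,\dots ,x_n]$ be non-zero and let $\chi _1,\dots ,\chi _r$ be unitary characters of $K^\times $. When all ${\rm Re}\, s_l>0$ the function
\[
u_s=\prod _{l=1}^r\chi _l(f_l)\, |f_l|^{s_l}
\]
is continuous on $K^n$. In characteristic zero the distribution $u_s$ has a meromorphic continuation to $\C ^r$, see \cite{igusa, loeser}. By a {\em power of $f_1,\dots ,f_r$} we mean any distribution obtained from $u_s$ by analytic continuation, either as a value or as a Laurent coefficient along a line in $\C ^r$.

\begin{definition}[\cite{kk}]
Let $W\subseteq \Kb ^{2n+r}$ be the Zariski closure of the set of points
\[
\Big( x,\ \sum _l\alpha _l\, df_l(x),\ \alpha _1f_1(x),\dots ,\alpha _rf_r(x)\Big) , \qquad x\in \Kb ^n,\ \alpha \in \Kb ^r .
\]
Then $W_0=\{ (x,\xi ) \ | \ (x,\xi ,0)\in W\} $.
\end{definition}

\begin{theorem}
\label{main_thm}
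If $p$ is large, then the wave front set of every power of $f_1,\dots ,f_r$ is contained in $W_0$. More precisely, for fixed $\chi _l$, the set of all $u_s$ has its wave front set in $W_0$.
\end{theorem}
\begin{proof}
Define $F:K^{n+r}\to K^r$ by $F(x,y)=(y_1f_1(x),\dots ,y_rf_r(x))$. We have
\[
\alpha \cdot dF_{(x,y)}=\Big( \sum _l\alpha _ly_l\, df_l(x),\ \alpha _1f_1(x),\dots ,\alpha _rf_r(x)\Big) .
\]
Hence the polynomial map $(x,y,\xi ,\eta )\mapsto (x,\xi ,y_1\eta _1,\dots ,y_r\eta _r)$ sends $C_F$ into $W$. So if $(x_0,\xi _0)\notin W_0$, and ${\bf 1}=(1,\dots ,1)$, then $(x_0,{\bf 1},\xi _0,0)\notin C_F$, and Theorem~\ref{pullback_thm} applies at this point.

Let $H$ be a sufficiently small open subgroup of $(\OO ^\times )^r$, on which the $\chi _l$ are trivial. For ${\rm Re}\, s_l>0$ take $g(t)=\prod \chi _l(t_l)|t_l|^{s_l}$. Then
\[
\int _{K^n\times H}\varphi (x)\, g(F(x,y))\, \psi (-\lambda \xi \cdot x)\, dx\, dy=\vol (H)\, \widehat{\varphi u_s}(\lambda \xi ).
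\]
If $\varphi $ is supported near $x_0$ and $\xi $ is near $\xi _0$, then the left hand side vanishes as soon as $|\lambda |$ exceeds a bound that is independent of $s$. The vanishing is preserved by analytic continuation and by taking Laurent coefficients.
\end{proof}

\begin{corollary}
Let $K$ have characteristic zero, let $p$ be large and fix an embedding of $\Kb $ in $\C $. Then the wave front set of every power of one polynomial $f$ lies in the union of the conormal bundles of the strata of any Whitney stratification of $f^{-1}(0)\subseteq \C ^n$.
\end{corollary}
\begin{proof}
Outside the zero section, $W_0$ is contained in the part of $C_f$ over $f^{-1}(0)$. That this part lies in the union of the conormal bundles is Thom's condition $a_f$. Every Whitney stratification of $f^{-1}(0)$ satisfies this condition, by \cite{bmm, par}.
\end{proof}

\section{Fourier transforms and $\mu $-constant families}
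\label{applications}

For a polynomial $P$, the Fourier transform of $\psi (P)$ is known to be locally constant on some dense Zariski open set, see \cite{hk, ad}. We can now name such a set. Let $S_P\subseteq \Kb ^n$ be the complement of the largest Zariski open set over which the map $\nabla P:\Kb ^n\to \Kb ^n$ is finite. This is the non-properness set studied in \cite{jelonek}. It is always a proper subvariety.

\begin{theorem}
If $p$ is large, then the Fourier transform of the distribution $\psi (P)$ is a locally constant function on $K^n\backslash S_P$.
\end{theorem}
\begin{proof}
Let $\xi _0\in K^n\backslash S_P$. Each coordinate $x_i$ satisfies a monic equation whose coefficients are rational functions of $\nabla P$, regular at $\xi _0$. So there are $c,T>0$ such that $|\nabla P(x)-\xi _0|>c$ for all $x\in \Kb ^n$ with $|x|>T$. The same holds with $\xi _0$ replaced by any $\xi $ in $\Xi =\{ |\xi -\xi _0|\leq c\} $.

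Partition $K^n$ into balls of a fixed radius, at least $\max (T,q^2/c)$, and let $B_0$ be the one that contains $0$. For any other ball $B$ we have $|x|>T$ on $\overline{B}$. By Corollary~\ref{phase},
\[
\int _B\psi (P(x)-\xi \cdot x)\, dx=0 \quad \text{for } \xi \in \Xi .
\]
Thus on $\Xi $ the Fourier transform of $\psi (P)$ agrees with that of its restriction to $B_0$. The latter is locally constant, as $B_0$ is compact.
\end{proof}

There is a similar statement for powers.
\begin{theorem}
Suppose that $f_1,\dots ,f_r$ are homogeneous and that $p$ is large. Then the Fourier transform of every power of $f_1,\dots ,f_r$ is a locally constant function outside the set of $\xi $ such that $(x,\xi )\in W_0$ for some $x\neq 0$.
\end{theorem}
\begin{proof}
Let $\xi _0$ lie outside this set and let $\varphi _j$ be the characteristic function of $\{ |x|=q^j\} $. By Theorem~\ref{main_thm} and compactness of $\{ |x|=1\} $, there are a neighbourhood $\Xi $ of $\xi _0$ and an integer $j_0$ such that $\widehat{\varphi _0u_s}(\pi ^{-j}\xi )=0$ for $\xi \in \Xi $, $j>j_0$ and ${\rm Re}\, s_l>0$. By homogeneity $\widehat{\varphi _ju_s}$ vanishes on $\Xi $ for $j>j_0$. So on $\Xi $ the Fourier transform of $u_s$ agrees with that of its restriction to $\{ |x|\leq q^{j_0}\} $. This identity persists under analytic continuation, and a distribution with compact support has a locally constant Fourier transform.
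\end{proof}

Lastly we consider families of singularities. When a family has a simultaneous embedded resolution its zeta functions can be compared by calculating on the resolution. The next result needs no such assumption.

\begin{theorem}
\label{mu_thm}
Let $K$ have characteristic zero and let $f_t(x)=f(x,t)$ be a polynomial over $K$, in $x\in K^n$ and $t\in K$, with $f(0,t)=0$. Suppose that the Milnor number of $f_0$ at the origin is finite, non-zero and equal to that of $f_t$ for generic $t$, and that $p$ is large. Then, for each sufficiently small ball $B$ about the origin, the image under $f_t$ of the Haar measure on $B$ is independent of $t$ for $t$ near $0$.

In particular there is one neighbourhood of $t=0$ on which all the integrals
\[
\int _B\chi (f_t)\, |f_t|^s\, dx \quad \text{and} \quad \int _B\psi (\lambda f_t)\, dx ,
\]
for every $\chi $, $s$ and $\lambda $, are independent of $t$.
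\end{theorem}
\begin{proof}
Embed $\Kb $ in $\C $. By the theorem of L\^e and Saito \cite{ls}, constancy of the Milnor number implies that $|\partial _tf|/|\nabla _xf|$ tends to zero at the origin of $\C ^{n+1}$. So the covector $dt$ at the origin does not lie in $C_f$. Let $B=\pi ^k\OO ^n$ with $k$ large. As in the proof of Theorem~\ref{pullback_thm}, the image of the Haar measure on $B\times \pi ^k\OO $ under $(f,t)$ is invariant under translation by $(0,\tau )$ for all $\tau \in \pi ^j\OO $, for some $j\geq k$. For continuous $g$, the function $t\mapsto \int _Bg(f_t)\, dx$ is continuous. It is therefore invariant under these translations, and hence constant on $\pi ^j\OO $.
\end{proof}

\section{Concluding remarks}

\begin{remark}
A restriction on $p$ cannot be avoided in positive characteristic. If $K=\F _p((z))$ and $f=x^p$, then $W_0$ is the zero section, but $|f|^s$ is singular at the origin for ${\rm Re}\, s>0$.

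Theorem~\ref{hensel} needs a restriction even in characteristic zero. Take $F=x^p$ and $B=1+\pi \OO $, in an extension of $\Q _p$ with ramification index greater than $3(p-1)$. The hypothesis holds for $v=p\pi ^2$ and for $v=p\pi ^3$. One of these has order prime to $p$, and then $1+v$ is not a $p$th power. This example only shows that the constant $q^{-1}$ in the hypothesis must be allowed to depend on the field. That loss would be harmless in Sections~\ref{wavefront} and \ref{applications}, and it leads us to expect the following.
\end{remark}

\begin{conjecture}
In characteristic zero, Theorem~\ref{hensel} holds for every $p$ if $q^{-1}$ is replaced by a constant depending on $K$, $n$, $r$ and $d$. In particular, Theorem~\ref{main_thm} holds over every finite extension of $\Q _p$.
\end{conjecture}

\begin{remark}
We have no explicit value for $p_0(n,r,d)$. It comes from resolution of singularities, generic base change and the Noetherian argument in Lemma~\ref{all_m}. A proof of Corollary~\ref{sheaf_cor} that worked directly in characteristic $p$ would presumably give one.
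\end{remark}

\begin{remark}
In Theorem~\ref{hensel} the two congruences are shown to have the same number of solutions by comparing cohomology, and no bijection between the solutions is produced. We do not know whether, in the situation of Theorem~\ref{mu_thm}, there is always a measure preserving semi-algebraic bijection of $B$ that carries $f_t$ to $f_0$.
\end{remark}

\end{document}
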